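# An elementary proof of the $p\to\infty$ limit in the Gelfand problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charro, Son and Wang proved that the rescaled minimal solutions of $-\Delta_pu=\lambda e^u$ converge, as $p\to\infty$, to the minimal solution of $\min\{|\nabla u|-\Lambda e^u,-\Delta_\infty u\}=0$. We give a short proof that quotes no theorem about the infinity Laplacian or about viscosity solutions. The minimality of the limit comes down to the inequality $e^{-\delta}>1-\delta$. The same tools give the existence threshold of the limit problem and, below it, a second solution in every bounded domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, with no regularity assumption. Put
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad R=\max_{\overline\Omega}d,\qquad \Lambda_{\max}=\frac1{eR}.$$
For $\lambda>0$ and $p>n$ we consider weak solutions of
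$$-\Delta_pu=\lambda e^u\ \text{ in }\Omega,\qquad u\in W^{1,p}_0(\Omega).\tag{1}$$
For $\Lambda>0$ we consider viscosity solutions $u\in C(\overline\Omega)$ of
$$\min\{|\nabla u|-\Lambda e^u,\,-\Delta_\infty u\}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{2}$$
where $\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$. A solution is *minimal* if it lies below every other solution.

The following is the main theorem of Charro, Son and Wang [6, Theorem 7.1], together with the existence statements it presupposes.

**Theorem 1.** *Let $0<\Lambda<\Lambda_{\max}$, and suppose that $\lambda_p^{1/p}/p\to\Lambda$ as $p\to\infty$. Then (1) with $\lambda=\lambda_p$ has a minimal solution $u_p$ for all large $p$, problem (2) has a minimal solution $u_\Lambda$, and*
$$u_p/p\longrightarrow u_\Lambda\qquad\text{uniformly on }\overline\Omega .$$

### Previous work

For fixed $\lambda$, convergence to $d$ was proved in [14]; see [1, 5] for related results without the rescaling. The only proof of Theorem 1 that I know is the one in [6]. It has three parts.

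1. Solutions of (2) with $\|u\|_\infty<1$ are unique. This uses a power change of variables, a strict supersolution, doubling of variables and the theorem on sums [8].
2. The minimal solution of (2) is constructed by a separate iteration. This uses Perron's method, the comparison theorem of Jensen and Juutinen [10, 11], and gradient estimates for $\infty$-superharmonic functions.
3. The functions $u_p/p$ subconverge to a small solution of (2). This uses the asymptotics of the $p$-torsion function, a uniform Morrey estimate, and the fact that weak solutions are viscosity solutions.

### What is new

The main new step is Proposition 4: *a subsolution $u\le1$ of (2) lies below every supersolution, whatever the size of the latter.* It is proved by multiplying $u$ by a constant. This replaces part 1. It also removes part 2, because any limit of $u_p/p$ is then automatically minimal. In part 3, one explicit barrier gives both the bound and the compactness.

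Proposition 4 needs only the strict case of the Jensen–Juutinen comparison theorem. We prove that case from the definitions by adapting an argument of Armstrong and Smart [2]. Thus none of the results quoted in parts 1–3 is assumed. The only PDE facts we use are solvability and weak comparison for $-\Delta_p$ at fixed $p$.

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4, which is not needed for it, recovers the comparison, existence and non-existence theorems of [6] for the limit equation. It also removes the geometric hypothesis under which [6] finds a second solution.

### Notation

For a continuous function $a$, write
$$F_a[\varphi]=\min\{|\nabla\varphi|-a,\,-\Delta_\infty\varphi\}.$$
For continuous $u$, the inequality $F_a[u]\le0$ means that $F_a[\varphi](x)\le0$ whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a local maximum at $x$. The inequality $F_a[u]\ge0$ is defined in the same way with local minima. It suffices to test strict extrema, since one can add $\pm|\cdot-x|^4$ to $\varphi$.

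A *subsolution* of (2) is a function $u\in C(\overline\Omega)$ with $F_{\Lambda e^u}[u]\le0$ in $\Omega$ and $u\le0$ on $\partial\Omega$. A *supersolution* satisfies the reverse inequalities.

For a radius $r$, we write
$$u^r(x)=\max_{\overline B(x,r)}u,\qquad v_r(x)=\min_{\overline B(x,r)}v .$$

## 2. Small subsolutions lie below all supersolutions

The first lemma is a form of comparison with cones [7].

**Lemma 2.** *Let $a\ge0$ and $b>0$ be constants. Let $u,v$ be continuous on $\overline B(x,\rho)$, and let $0<r\le\rho$.*

*(i) If $F_a[u]\le0$ in $B(x,\rho)$, then*
$$\frac{u^r(x)-u(x)}r\le\max\Big\{a,\ \frac{u^\rho(x)-u(x)}\rho\Big\}.$$

*(ii) If $F_b[v]\ge0$ in $B(x,\rho)$, then*
$$b\le\frac{v(x)-v_r(x)}r\le\frac{v(x)-v_\rho(x)}\rho .$$

*Proof.* Write $t=|y-x|$ and let $\varepsilon>0$.

(i) Let $s$ be the right-hand side, and put $\varphi(y)=st+\varepsilon t(2\rho-t)$. For $0<t<\rho$ we have $|\nabla\varphi|>a$ and $-\Delta_\infty\varphi=2\varepsilon|\nabla\varphi|^2>0$. So $u-\varphi$ has no local maximum there. Since $u-\varphi\le u(x)$ for $t=0$ and for $t=\rho$, the same bound holds in the whole ball. Let $\varepsilon\to0$.

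(ii) The second inequality is (i) with $u=-v$ and $a=0$. For the first, note that $\psi(y)=b\sqrt{t^2+\varepsilon^2}$ is smooth and $|\nabla\psi|<b$. So the minimum of $v+\psi$ over $\overline B(x,r)$ is attained on the boundary. Hence $v_r(x)+br\le v(x)+b\varepsilon$. Let $\varepsilon\to0$. ∎

The next proof follows [2], where the choice of the maximum point is credited to Le Gruyer. The gradient constraint excludes the case of locally constant functions, which needs separate treatment in [2].

**Lemma 3.** *Let $G$ be a bounded open set, and let $a,b\in C(G)$ satisfy $0\le a<b$. If $u,v\in C(\overline G)$ and $F_a[u]\le0\le F_b[v]$ in $G$, then $u-v$ attains its maximum on $\partial G$.*

*Proof.* Otherwise the maximum points of $u-v$ form a compact set $K\subset G$. Let $N\subset G$ be a compact neighbourhood of $K$. For small $r$, the functions $u^r$ and $v_r$ are continuous on $N$. Among the maximum points of $u^r-v_r$ in $N$, choose a point $x$ at which $u^r$ is largest.

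As $r\to0$, we have $u^r-v_r\to u-v$ uniformly on $N$, so $\operatorname{dist}(x,K)\to0$. Fix $r$ so small that $\overline B(x,2r)\subset N$ and
$$a_0:=\max_{\overline B(x,2r)}a\ <\ b_0:=\min_{\overline B(x,2r)}b .$$
From now on, functions written without an argument are evaluated at $x$.

Let $z$ be the midpoint of $x$ and a minimum point of $v$ in $\overline B(x,2r)$. Then
$$u-v_{2r}\le u^r(z)-v_r(z)\le u^r-v_r .$$
Together with Lemma 2(ii) for $\rho=2r$, this gives
$$u^r-u\ \ge\ v_r-v_{2r}\ \ge\ v-v_r\ \ge\ rb_0\ >\ ra_0 .$$
Lemma 2(i) now forces $u^r-u\le\frac12(u^{2r}-u)$. Therefore
$$u^{2r}-u^r\ \ge\ u^r-u\ \ge\ v-v_r\ >\ 0 .$$
Let $y$ be the midpoint of $x$ and a maximum point of $u$ in $\overline B(x,2r)$. Then
$$u^r(y)-v_r(y)\ge u^{2r}-v\ge u^r-v_r\qquad\text{and}\qquad u^r(y)=u^{2r}>u^r .$$
This contradicts the choice of $x$. ∎

**Proposition 4.** *Let $u$ be a subsolution and $v$ a supersolution of (2). If $u\le1$, then $u\le v$.*

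*Proof.* Suppose that $\delta=\max(u-v)>0$. Choose $\theta>0$ with
$$1-\delta<\theta<e^{-\delta}.$$
By homogeneity, $F_a[\theta u]\le0$ with $a=\theta\Lambda e^u$, and $a<\Lambda e^{u-\delta}\le\Lambda e^v$. Since $\theta u\le0\le v$ on $\partial\Omega$, Lemma 3 gives $\theta u\le v$. Hence $u-v\le(1-\theta)u\le1-\theta<\delta$ everywhere, a contradiction. ∎

## 3. Proof of Theorem 1

We use two textbook facts for fixed $p>n$.

* **Solvability.** For $h\in L^\infty(\Omega)$ there is a unique $w\in W_0^{1,p}(\Omega)$ with $-\Delta_pw=h$. Every function in $W_0^{1,p}(\Omega)$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.
* **Weak comparison.** Let $G$ be bounded and open, and let $w,W\in C(\overline G)\cap W^{1,p}_{\rm loc}(G)$ satisfy $-\Delta_pw\le-\Delta_pW$ weakly. Then $w-W$ attains its maximum on $\partial G$. (Test with $(w-W-c)_+$ for $c>\max_{\partial G}(w-W)$.)

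The substitution $u=(p-1)w$ turns (1), with $\lambda=\lambda_p$, into
$$-\Delta_pw=(\Lambda_pe^w)^{p-1},\qquad\text{where}\quad\Lambda_p=\frac{\lambda_p^{1/(p-1)}}{p-1}\longrightarrow\Lambda .\tag{3}$$
For $w\in C(\overline\Omega)$, let $Tw\in W^{1,p}_0(\Omega)$ solve $-\Delta_p(Tw)=(\Lambda_pe^w)^{p-1}$. The solutions of (3) are the fixed points of $T$.

By weak comparison, $T$ preserves order and $Tw\ge0$. Also $T(w+c)=e^cTw$ for constants $c$. Thus $|w-w'|\le c$ implies $e^{-c}Tw\le Tw'\le e^cTw$, so $T$ is continuous in the uniform norm.

**Step 1: existence and compactness.** Let $D=\operatorname{diam}\Omega$. For $p>n+D$ put
$$\beta=1-\frac{n-1+D}{p-1},\qquad\omega_p(t)=\frac D\beta\Big(\frac tD\Big)^\beta .$$
Fix $z\in\overline\Omega$ and write $t=|x-z|$. In $\Omega\setminus\{z\}$ we have $\omega_p'(t)\ge1$, and
$$-\Delta_p\big[\omega_p(|x-z|)\big]=\omega_p'(t)^{p-1}\,\frac{(p-1)(1-\beta)-(n-1)}t=\omega_p'(t)^{p-1}\,\frac Dt\ge1 .$$
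If $w\le1$, weak comparison in $\Omega\setminus\{z\}$ therefore gives
$$Tw(x)\le Tw(z)+e\Lambda_p\,\omega_p(|x-z|)\qquad(x,z\in\overline\Omega).\tag{4}$$
Take for $z$ a boundary point nearest to $x$. This gives $Tw\le e\Lambda_p\omega_p(R)$, and the right-hand side tends to $e\Lambda R<1$. So for large $p$, $w\le1$ implies $Tw\le1$.

We now use the usual monotone iteration, as in [6, 9]. The functions $T^k0$ increase with $k$, stay below $1$, and are equicontinuous by (4). They converge uniformly to a fixed point $w_p$ with $0\le w_p\le1$. Every fixed point is nonnegative, and hence lies above every $T^k0$. So $u_p=(p-1)w_p$ is the minimal solution of (1).

Once $\beta\ge\frac12$, we have $\omega_p(t)\le2\sqrt{Dt}$ on $[0,D]$. By (4), the functions $w_p$ are therefore equicontinuous for large $p$.

**Step 2: limits solve (2).** This is the standard computation of [3, 12]. Suppose that $w_p\to u$ uniformly along a sequence $p\to\infty$. Then $u=0$ on $\partial\Omega$, and $g_p:=\Lambda_pe^{w_p}$ converges uniformly to $g:=\Lambda e^u$. For $\varphi\in C^2$ and $p>4$,
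$$-\Delta_p\varphi=|\nabla\varphi|^{p-4}E_p,\qquad E_p=-(p-2)\Delta_\infty\varphi-|\nabla\varphi|^2\Delta\varphi .$$
Below, $B$ is a sufficiently small closed ball centred at $x\in\Omega$, and $p$ is large.

Suppose that $u-\varphi$ has a strict local maximum at $x$, but $F_g[\varphi](x)>0$. On $B$ we then have $|\nabla\varphi|\ge g_p$, and $E_p\to+\infty$ uniformly. Hence
$$-\Delta_p\varphi\ge|\nabla\varphi|^{p-1}\ge g_p^{p-1}=-\Delta_pw_p\quad\text{in }B .$$
By weak comparison, $w_p-\varphi$ attains its maximum over $B$ on $\partial B$. So does its uniform limit $u-\varphi$, which contradicts strictness.

Suppose next that $u-\varphi$ has a strict local minimum at $x$, but $F_g[\varphi](x)<0$. There are two possibilities.

* If $\Delta_\infty\varphi(x)>0$, then $E_p<0$ on $B$.
* If $|\nabla\varphi(x)|<g(x)$, there are constants $s<s'$ with $|\nabla\varphi|<s$ and $s'<g_p$ on $B$. Then $-\Delta_p\varphi\le Cp\,s^{p-4}\le(s')^{p-1}$ on $B$, with $C$ independent of $p$.

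In both cases $-\Delta_p\varphi\le g_p^{p-1}=-\Delta_pw_p$ in $B$. So $w_p-\varphi$ attains its minimum over $B$ on $\partial B$, which again contradicts strictness in the limit. Thus $u$ solves (2).

**Step 3: conclusion.** By Step 1 and the Arzelà–Ascoli theorem, every sequence $p\to\infty$ has a subsequence along which $w_p$ converges uniformly to some $u\le1$. By Step 2, $u$ solves (2). By Proposition 4, it lies below every solution of (2).

So (2) has a minimal solution $u_\Lambda$, and every subsequential limit equals $u_\Lambda$. Hence $u_p/p=\frac{p-1}p\,w_p\to u_\Lambda$ uniformly. ∎

## 4. Further results on the limit problem

The next theorem contains [6, Propositions 3.2 and 5.1, Theorem 6.1]. In [6, Theorem 8.1] a second solution is found, explicitly, when $d$ is differentiable away from its maximum set. That hypothesis excludes squares and ellipses, for example. Part (b) holds in every bounded domain.

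**Theorem 5.** *Let $\Lambda>0$.*

*(a) Every supersolution $v$ of (2) satisfies $\Lambda d\le ve^{-v}$. In particular $v\ge\Lambda d$, and there is no solution if $\Lambda>\Lambda_{\max}$.*

*(b) For each root $m$ of $me^{-m}=\Lambda R$, there is a solution $u$ with $\max u=m$ and $u\le\Lambda e^md$. In particular, there are at least two solutions if $\Lambda<\Lambda_{\max}$.*

*(c) Let $\Lambda\le\Lambda_{\max}$, and let $m(\Lambda)$ be the root in $(0,1]$. The corresponding solution $u_\Lambda$ is minimal, and it is the only solution with $\max u\le1$. For $\Lambda<\Lambda'\le\Lambda_{\max}$,*
$$0\le u_{\Lambda'}-u_\Lambda\le m(\Lambda')-m(\Lambda).$$

*Proof.* (a) Testing with constants shows that $v$ has no interior minimum, so $v\ge0$. Let $0<r<d(x)$. Lemma 2(ii), applied in $B(x,r)$ and then in $B(x,d(x))$, gives
$$\Lambda e^{v_r(x)}\le\frac{v(x)-v_r(x)}r\le\frac{v(x)}{d(x)} .$$
Let $r\to0$. The remaining claims follow from $ve^{-v}\le\min\{v,1/e\}$.

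(b) We use Perron's argument (compare [8, Section 4]). Put $\alpha=m/R=\Lambda e^m$, choose $x_0$ with $d(x_0)=R$, and set
$$U=\alpha\,(R-|\cdot-x_0|)_+,\qquad V=\alpha d .$$
Then $0\le U\le V\le m$ and $U(x_0)=m$.

The cone $\alpha(R-|\cdot-x_0|)$ is $\infty$-harmonic away from $x_0$. A test function touching it from above at $x_0$ has slope at most $\alpha=\Lambda e^m$. So $U$ is the maximum of two subsolutions, and is itself a subsolution.

A test function touching $V$ from below at $x$ also touches $\alpha|\cdot-z|$ from below, where $z\in\partial\Omega$ is nearest to $x$. At $x$ it therefore has slope $\alpha\ge\Lambda e^{V(x)}$ and nonpositive $\Delta_\infty$. So $V$ is a supersolution.

Let $\mathcal S$ be the set of subsolutions $w$ with $U\le w\le V$. Each $w\in\mathcal S$ satisfies $F_\alpha[w]\le0$. For $z\in\overline\Omega$ and $s>\alpha$, Lemma 3 in $\Omega\setminus\{z\}$ gives $w\le w(z)+s|\cdot-z|$. Thus $w$ is $\alpha$-Lipschitz. Uniform limits of subsolutions are subsolutions [8, Section 6], so $\mathcal S$ is compact in $C(\overline\Omega)$. Choose $u\in\mathcal S$ maximizing $\int_\Omega u$.

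If $u$ is not a supersolution, some $\varphi$ touches it strictly from below at a point $y\in\Omega$, with $F_{\Lambda e^\varphi}[\varphi](y)<0$. Since $V$ is a supersolution, $u(y)<V(y)$. For a small ball $B$ around $y$, and then for small $\varepsilon>0$, the function $\varphi+\varepsilon$ is a classical subsolution in $B$, lies below $V$ in $B$, and lies strictly below $u$ on $\partial B$. Replacing $u$ by $\max\{u,\varphi+\varepsilon\}$ in $B$ gives an element of $\mathcal S$ with larger integral, a contradiction. So $u$ is the required solution.

(c) Minimality and uniqueness follow from Proposition 4. So does $u_\Lambda\le u_{\Lambda'}$, because $u_{\Lambda'}$ is a supersolution for $\Lambda$.

Put $m'=m(\Lambda')$, $\delta=\max(u_{\Lambda'}-u_\Lambda)$ and $\theta_0=e^{-\delta}\Lambda/\Lambda'$. As in Proposition 4, Lemma 3 gives $\theta u_{\Lambda'}\le u_\Lambda$ for $0<\theta<\theta_0$. Hence $\delta\le(1-\theta_0)m'$, that is,
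$$m'-\delta\ \ge\ \theta_0m'=\Lambda R\,e^{m'-\delta}.$$
Since $te^{-t}$ is strictly increasing for $t\le1$, we get $m'-\delta\ge m(\Lambda)$. ∎

Lemma 3 also gives a short proof of the general comparison theorem [6, Theorem 4.1]. Here we borrow the power transformation used in [6].

**Proposition 6.** *Let $0<q<1$ and $0<c\le\infty$. Let $f$ be continuous, with $f(t)/t^q$ positive and nonincreasing on $(0,c)$. Suppose that $u,v\in C(\overline\Omega)$ satisfy $0<u,v<c$ and $F_{f(u)}[u]\le0\le F_{f(v)}[v]$ in $\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

*Proof.* Suppose not, and put $\sigma=1-q$. For some $k>1$,
$$\delta:=\max\big((u/k)^\sigma-v^\sigma\big)>0 .$$
Let $\Psi(t)=k(t^\sigma+\delta)^{1/\sigma}$. Then $u\le\Psi(v)$, and the set $K$ where equality holds is a nonempty compact subset of $\Omega$.

The derivative $\Psi'(t)=k^\sigma(\Psi(t)/t)^q$ is positive and decreasing. For positive test functions $\varphi$,
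$$\Delta_\infty\Psi(\varphi)=(\Psi')^3\Delta_\infty\varphi+(\Psi')^2\Psi''|\nabla\varphi|^4 .$$
Hence $F_b[\Psi(v)]\ge0$ with $b=\Psi'(v)f(v)$.

On $K$ we have $u>v$, so $b=k^\sigma(u/v)^qf(v)>f(u)$. Thus the open set $G=\{x\in\Omega:b>f(u)\}$ contains all maximum points of $u-\Psi(v)$. This contradicts Lemma 3. ∎
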